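\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\iO}{\int_\Omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\quad}

\title{\bf Distributed optimal control of a nonstandard\\ phase field system in every dimension\\ and for all data of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Colli, Gilardi, Podio-Guidugli and Sprekels derived first-order optimality conditions for the distributed control of a nonstandard viscous Cahn--Hilliard system in three dimensions. We prove these conditions, and the existence of optimal controls, in every dimension, with or without the regularizing term $\ve\mu_t$, for singular potentials of class $C^2$, and for all initial data of finite energy, which may contain pure phases. The main step is a bound for the chemical potential at positive times that holds in all dimensions. We also strengthen the conclusion: if only the final state is tracked and the target is missed, then the zero set of the switching function is nowhere dense.
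\end{abstract}

\section{Introduction}

Let $N\ge1$ be arbitrary, and let $\Omega\subset\mathbb R^N$ be a bounded connected open set with smooth boundary $\Gamma$ and outer normal $\mathbf n$. For $T>0$ put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. This paper is about the following problem.

\medskip\noindent
{\bf (CP)} Minimize
\begin{equation}\label{J}
J(u,\rho,\mu)=\frac12\iO|\rho(T)-\rho_T|^2+\frac{\beta_1}2\int_Q|\mu-\mu_T|^2+\frac{\beta_2}2\int_Q|u|^2
\end{equation}
over the triples that satisfy
\begin{align}
&(\ve+2\rho)\mu_t+\mu\rho_t-\Delta\mu=u&&\text{in }Q,\label{mu}\\
&\delta\rho_t-\Delta\rho+f'(\rho)=\mu&&\text{in }Q,\label{rho}\\
&\partial_{\mathbf n}\rho=\partial_{\mathbf n}\mu=0&&\text{on }\Sigma,\label{bc}\\
&\rho(0)=\rho_0,\quad\mu(0)=\mu_0&&\text{in }\Omega,\label{ic}
\end{align}
and $u\in U_{ad}=\{v\in L^\infty(Q):\ 0\le v\le U\text{ a.e.}\}$.

\medskip
The data are constants $\delta>0$ and $\ve,\beta_1,\beta_2\ge0$, a nonnegative function $U\in L^\infty(Q)$, and targets $\rho_T\in L^2(\Omega)$, $\mu_T\in L^2(Q)$. The unknowns are an order parameter $\rho\in[0,1]$ and a chemical potential $\mu\ge0$. The derivative of the potential $f$ blows up at $0$ and $1$, as it does for the logarithmic double well.

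Problem (CP) was posed by Colli, Gilardi, Podio-Guidugli and Sprekels \cite{CGPS2}, on the basis of their well-posedness theory \cite{CGPS1}. Their main result, \cite[Thm.~3.7]{CGPS2}, gives first-order necessary conditions when
\[
N=3,\quad \ve>0,\quad f\in C^3(0,1),\quad \rho_0\in H^2(\Omega),\quad 0<\inf\rho_0\le\sup\rho_0<1,\quad \mu_0\in H^1(\Omega)\cap L^\infty(\Omega).
\]
Later papers treat boundary controls \cite{CGS1}, a nonlocal model \cite{CGS2}, and double obstacle potentials and dynamic boundary conditions \cite{CGS3,CS}. Weak solutions for $\ve=0$, $u=0$ and $\inf\rho_0>0$ were obtained in \cite{CGPS3}. To our knowledge, this work does not go beyond dimension three. Its bound for $\mu$ comes from higher-order energy estimates and a De Giorgi iteration, which use the three-dimensional Sobolev exponents.

We remove all the restrictions displayed above. Theorems \ref{exist} and \ref{main} give optimal controls and first-order conditions for
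\[
N\ge1,\quad\ve\ge0,\quad f\in C^2(0,1),\quad\rho_0\in H^1(\Omega),\quad f(\rho_0)\in L^1(\Omega),\quad\mu_0\in L^2(\Omega).
\]
In particular, for the logarithmic potential the coefficient of $\mu_t$ may vanish initially on part or all of $\Omega$. Behind this is Theorem \ref{state}: in every dimension, $\mu$ is bounded and $\rho$ is separated from $0$ and $1$ at positive times, uniformly in the control.

We also obtain a conclusion that is new in the setting of \cite{CGPS2}. For $\beta_2=0$, the variational inequality there says nothing about the control on the zero set $Z$ of the adjoint variable $q$. We show that $Z$ is nowhere dense if $\beta_1=0$ and the target is not reached. For $\beta_1=\beta_2=0$, an optimal control that misses the target is therefore bang-bang on an open dense set.

Two things are not proved here: that $Z$ has measure zero, and that the state is unique for \emph{all} data of finite energy. We prove uniqueness in a class of data that contains that of \cite{CGPS2}. The optimality conditions do not depend on it.

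After a short account of the structure we use, Section 2 treats the state system and the existence of optimal controls. Section 3 contains the optimality conditions.

\subsection{Thermodynamic background and method}

Equations \eqref{mu} and \eqref{rho} come from the balances of microenergy and microforces in Podio-Guidugli's model \cite{PG}, where $\ve=\delta=0$. The term $\delta\rho_t$ is a viscous microforce, whereas $\ve\mu_t$ was added only as a mathematical device; see \cite{CGPS3}. Write $a=\ve+2\rho$. Multiplication of \eqref{mu} by $2\mu$ gives the microentropy balance
\begin{equation}\label{ent}
(a\mu^2)_t-\Delta(\mu^2)+2|\nabla\mu|^2=2u\mu .
\end{equation}
Relations of this form can be tested with solutions of a backward heat equation. This is the duality method of Pierre and Schmitt \cite{PS}, which gives more when $a$ is nearly constant \cite{CDF}. No modulus of continuity for $a$ is known in advance. However, since $\mu\ge0$, a truncation of $\rho$ is almost a bounded supersolution of a heat equation. It follows that, around each point, $a$ is nearly constant in the mean at all but a bounded number of scales, and this suffices. Counting exceptional scales by a bounded monotone quantity is a familiar device in geometric analysis; see, e.g., \cite{CN}.

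\section{Problem statement and existence}

Let $H=L^2(\Omega)$, $V=H^1(\Omega)$, $Q_{s,t}=\Omega\times(s,t)$, and
\[
X_m(s,t)=\{w\in W^{1,m}(s,t;L^m(\Omega))\cap L^m(s,t;W^{2,m}(\Omega)):\ \partial_{\mathbf n}w=0\}.
\]
The subspace on which $w(s)=0$ is denoted by $X^0_m(s,t)$. An exponent $r\in(N+2,\infty)$ is fixed throughout. Our hypotheses are:

\medskip\noindent
(A1) $f=f_1+f_2$ with $f_2\in C^2[0,1]$ and a convex $f_1\in C^2(0,1)$ such that $f_1'(0+)=-\infty$ and $f_1'(1-)=+\infty$.

\medskip\noindent
(A2) $\rho_0\in V$, $0\le\rho_0\le1$, $f(\rho_0)\in L^1(\Omega)$, $\mu_0\in H$, $\mu_0\ge0$.

\medskip\noindent
Here $f$ is extended to $[0,1]$ by its limits, which may be $+\infty$. The energy $F(v)=\iO(\frac12|\nabla v|^2+f(v))$ is bounded below and lower semicontinuous with respect to convergence in $H$. We put $a_0=\ve+2\rho_0$.

We use three standard facts. All time intervals have length at most $T$.

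\medskip\noindent
(P1) \cite{DHP}, \cite[Ch.~IV]{LSU}. Let $1<m<\infty$ and let $a\in C(\overline{Q_{s,t}})$ be positive. Then $a\partial_t-\Delta$ is an isomorphism of $X_m^0(s,t)$ onto $L^m(Q_{s,t})$. Its inverse is bounded in terms of $\Omega$, $T$, $m$, and the bounds and modulus of continuity of $a$.

\medskip\noindent
(P2) \cite[Ch.~II, \S3]{LSU}. The embedding $X_m(s,t)\subset L^k(Q_{s,t})$ is compact if $m\le k\le\infty$ and $\frac1m-\frac1k<\frac2{N+2}$. The norm of $X_r(s,t)$ controls a H\"older norm of $w$ and $\nabla w$. On $X_m^0(s,t)$ the constants do not depend on $t-s$, by extension by zero. Also, $L^\infty(s,t;H)\cap L^2(s,t;V)\subset L^{2+4/N}(Q_{s,t})$, with a constant independent of $t-s$.

\medskip\noindent
(P3) \cite[Ch.~2, 3]{GSC}, \cite[Ch.~6]{Ou}. The kernel $K_s(x,y)$ of the Neumann heat semigroup $P_s$ is symmetric and has integral one in $y$. For $s$ in any bounded interval $(0,S]$,
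\[
K_s(x,y)\ge C^{-1}s^{-N/2}e^{-C|x-y|^2/s},\qquad K_s(x,y)+s|\partial_sK_s(x,y)|\le Cs^{-N/2}e^{-|x-y|^2/(Cs)} .
\]

One linear lemma will serve for the state system, its linearization and its adjoint.

\begin{lemma}\label{lin}
Let $2\le m\le r$, let $a_1,a_2\in C(\overline{Q_{s,t}})$ be positive, and let $b\in L^\infty(Q_{s,t})$, $c_{ij}\in L^r(Q_{s,t})$. Then
\[
\begin{pmatrix}w_1\\w_2\end{pmatrix}\mapsto
\begin{pmatrix}a_1\partial_tw_1-\Delta w_1+c_{11}w_1+c_{12}w_2\\
a_2\partial_tw_2-\Delta w_2+b\,\partial_tw_1+c_{21}w_1+c_{22}w_2\end{pmatrix}
\]
is an isomorphism of $X_m^0(s,t)^2$ onto $L^m(Q_{s,t})^2$.
\end{lemma}

\begin{proof}
Without the $c_{ij}$ the system is triangular. It is then an isomorphism by (P1), uniformly on all subintervals. Let $\frac1k=\frac1m-\frac1r$. The remaining terms are bounded in $L^m$ by $C\|w\|_{L^k}$, so they are a compact perturbation, and it suffices to prove injectivity. Suppose that an element $w$ of the kernel vanishes up to a time $s'$. On $(s',s'+\ell)$, Ehrling's lemma gives
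\[
\|w\|_{X_m}\le C\|w\|_{L^k}\le\tfrac12\|w\|_{X_m}+C'\|w\|_{L^m}\le(\tfrac12+C'\ell)\|w\|_{X_m},
\]
with $C'$ independent of $s'$ and $\ell$. Finitely many steps show that $w=0$.
\end{proof}

Let $\cO(s,t)$ be the open set of pairs $(\rho,\mu)\in X_r(s,t)^2$ with $0<\rho<1$ on $\overline{Q_{s,t}}$, and put
\[
\cG(\rho,\mu)=\big(a\mu_t+\mu\rho_t-\Delta\mu,\ \delta\rho_t-\Delta\rho+f'(\rho)-\mu\big).
\]
Since $f\in C^2(0,1)$ and $X_r$ embeds into the continuous functions, $\cG:\cO(s,t)\to L^r(Q_{s,t})^2$ is of class $C^1$, and
\begin{equation}\label{DG}
D\cG(\rho,\mu)(\xi,\eta)=\big(a\eta_t-\Delta\eta+2\mu_t\xi+\mu\xi_t+\rho_t\eta,\ \delta\xi_t-\Delta\xi+f''(\rho)\xi-\eta\big).
\end{equation}
Lemma \ref{lin}, with $(w_1,w_2)=(\xi,\eta)$, and the inverse function theorem give:

\medskip\noindent
(I) For $(\rho,\mu)\in\cO(s,t)$, the map $\cG$ is a $C^1$ diffeomorphism from a neighborhood of $(\rho,\mu)$ in $(\rho,\mu)+X_r^0(s,t)^2$ onto a neighborhood of $\cG(\rho,\mu)$.

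\medskip\noindent
If $\cG(\rho_1,\mu_1)=\cG(\rho_2,\mu_2)$, then $\xi=\rho_1-\rho_2$ and $\eta=\mu_1-\mu_2$ satisfy, with a bounded function $c$,
\begin{equation}\label{diff}
(\ve+2\rho_1)\eta_t+\rho_{1,t}\eta-\Delta\eta=-2\mu_{2,t}\xi-\mu_2\xi_t,\qquad \delta\xi_t-\Delta\xi+c\,\xi=\eta .
\end{equation}
By Lemma \ref{lin}, a solution in $\cO(s,t)$ is thus determined by its value at $s$. Moreover, testing \eqref{mu} by $-\mu^-$ gives
\begin{equation}\label{pos}
\frac d{dt}\iO a\,|\mu^-|^2\le0\qquad\text{if }u\ge0 ,
\end{equation}
so that nonnegativity of $\mu$ is preserved.

\medskip\noindent
{\bf Definition.} Let $u\in U_{ad}$. A pair $(\rho,\mu)$ is a \emph{solution} of \eqref{mu}--\eqref{ic} if it belongs to $\cO(\tau,T)$ for every $\tau\in(0,T)$, if $\cG(\rho,\mu)=(u,0)$ and $\mu\ge0$, and if, as $t\searrow0$,
\begin{equation}\label{init}
\rho(t)\to\rho_0\ \text{ in }H,\qquad(\sqrt a\,\mu)(t)\to\sqrt{a_0}\,\mu_0\ \text{ in }H,\qquad F(\rho(t))\to F(\rho_0).
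\end{equation}
The triple $(u,\rho,\mu)$ is then called \emph{admissible}. If $a_0\equiv0$, then $\mu_0$ plays no role, and we take $\mu_0=0$.

\begin{theorem}\label{state}
Let $N\ge1$, $\ve\ge0$, $\delta>0$, and assume {\rm(A1), (A2)}.

{\rm(i)} For every $u\in U_{ad}$ there is a solution.

{\rm(ii)} There are constants $K$ and $K_\tau$, $0<\tau<T$, such that all admissible triples satisfy
\begin{gather}
\|\rho\|_{H^1(0,T;H)\cap L^\infty(0,T;V)}+\|\sqrt a\,\mu\|_{L^\infty(0,T;H)}+\|\mu\|_{L^2(0,T;V)}\le K,\label{K}\\
\|\rho\|_{X_r(\tau,T)}+\|\mu\|_{X_r(\tau,T)}\le K_\tau,\qquad K_\tau^{-1}\le\rho\le1-K_\tau^{-1}\ \text{ in }Q_{\tau,T}.\label{Kt}
\end{gather}

{\rm(iii)} If also $\mu_0\in L^\infty(\Omega)$, $\rho_0\in C(\overline\Omega)$ and $0<\rho_0<1$ on $\overline\Omega$, then the solution is unique.
\end{theorem}

\noindent
{\bf Remark 1.} The data of \cite{CGPS2} satisfy the hypotheses of (iii). The state in \cite[Thm.~2.1]{CGPS2} lies in $X_2(0,T)^2$, with $\mu$ and $f'(\rho)$ bounded and $\rho\in C(\overline Q)$. By (P1), applied to $t\rho$ and then to $t\mu$, it is a solution in the above sense. Hence the two control problems coincide for those data.

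\medskip
The proof needs three lemmas. In them, $(\rho,\mu)$ is a solution on some interval $(0,T']$ with $T'\le T$. Constants do not depend on $u$, on $T'$ or on the solution. They depend on the initial data only through upper bounds for $F(\rho_0)$ and $\|\mu_0\|_H$ and, unless $\mu_0=0$, a positive lower bound for $\iO a_0$. We put $Y(t)=\iO(a\mu^2)(t)$ and $Y(0)=\iO a_0\mu_0^2$.

\begin{lemma}\label{basic}
There is $\sigma_*\in(0,1)$ such that
\begin{equation}\label{low}
\rho(t)\ge\min\{\sigma_*,\ t+\operatorname{ess\,inf}\rho_0\}.
\end{equation}
For $\theta\in(0,1)$, the function $w=\min\{\rho,1-\theta\}$ satisfies
\begin{equation}\label{super}
w(t)\ge P_{(t-s)/\delta}\,w(s)-C_\theta(t-s),\qquad0<s<t\le T'.
\end{equation}
Moreover, \eqref{K} holds on $(0,T')$, and for $\psi\in C^1(\overline\Omega)$,
\begin{equation}\label{mod}
\begin{gathered}
Y(t)\le Y(0)+C\sqrt t,\qquad F(\rho(t))\le F(\rho_0)+C\big(\sqrt t+|Y(t)-Y(0)|\big),\\
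\|\rho(t)-\rho_0\|_H\le C\sqrt t,\qquad\Big|\iO\big((a^2\mu)(t)-a_0^2\mu_0\big)\psi\Big|\le C\|\psi\|_{C^1}\sqrt t .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
If $y\in X_2$ and $\delta y_t-\Delta y\le\delta\rho_t-\Delta\rho$ on $\{y>\rho\}$, then $\|(y-\rho)^+\|_H$ is nonincreasing. Note that $\delta\rho_t-\Delta\rho\ge-f'(\rho)$. Choose $\sigma_*$ with $f'\le-\delta$ on $(0,\sigma_*]$, and take for $y$ the right-hand side of \eqref{low}. This proves \eqref{low}. Next, choose $C_\theta\ge0$ with $f'\le\delta C_\theta$ on $(0,1-\theta]$, and take for $y$ the right-hand side of \eqref{super}. Since $y\le1-\theta$, we obtain $y\le\rho$, and hence \eqref{super}.

By \eqref{low}, $a\ge ct$ with $c>0$. So \eqref{ent} gives $Y'+2\|\nabla\mu\|_H^2\le Ct^{-1/2}Y^{1/2}$, whence
\begin{equation}\label{en}
Y(t)^{1/2}\le Y(0)^{1/2}+C\sqrt t,\qquad Y(t)+2\int_0^t\|\nabla\mu\|_H^2\le Y(0)+C\sqrt t .
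\end{equation}
We claim that
\begin{equation}\label{poi}
\|\mu(t)\|_H^2\le C\big(1+\|\nabla\mu(t)\|_H^2\big).
\end{equation}
If $\mu_0=0$, this follows from $Y\le Ct$ and $a\ge ct$. Otherwise, \eqref{super} with $\theta=\frac12$ gives $\iO\rho(t)\ge\frac12\iO\rho_0-Ct$. Together with $a\ge ct$, this bounds $\iO a(t)$ away from zero. The mean value $\mu_\Omega$ satisfies $\mu_\Omega^2\iO a\le2Y+2(\ve+2)\|\mu-\mu_\Omega\|_H^2$, and Poincar\'e's inequality yields \eqref{poi}.

Testing \eqref{rho} by $\rho_t$, we get
\[
\frac\delta2\int_0^t\|\rho_t\|_H^2+F(\rho(t))\le F(\rho_0)+\frac1{2\delta}\int_0^t\|\mu\|_H^2 .
\]
With \eqref{en} and \eqref{poi}, this proves \eqref{K} and the first three bounds in \eqref{mod}. Finally, $(a^2\mu)_t=a(\Delta\mu+u)+3a\mu\rho_t$, so that
\[
\Big|\frac d{dt}\iO a^2\mu\psi\Big|\le C\|\psi\|_{C^1}\Big(1+(1+\|\nabla\rho\|_H)\|\nabla\mu\|_H+Y^{1/2}\|\rho_t\|_H\Big).
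\]
The last factor is bounded in $L^2(0,T')$, which gives the fourth bound.
\end{proof}

Now fix $(x_0,t_0)\in\Omega\times(0,T']$. The constants below do not depend on this point. For $0<\kappa\le\frac14$ and $0<R\le\min\{1,\sqrt{t_0}\}$, put $B_R=\{x\in\Omega:|x-x_0|<R\}$ and
\begin{gather*}
\omega_R(x)=R^{-N}e^{-|x-x_0|/R},\qquad I_R=(t_0-R^2,\ t_0-\kappa^2R^2),\\
D(R)=\min_{0\le c\le1}\ R^{-2}\int_{I_R}\iO|\rho-c|\,\omega_R .
\end{gather*}
Note that $D(R)\le\int_{\mathbb R^N}e^{-|y|}dy$.

\begin{lemma}\label{count}
For every $\kappa\in(0,\frac14]$ and $\nu>0$ there are $R_*\in(0,1]$ and $M<\infty$ with the following property. If $R_0\le\min\{R_*,\sqrt{t_0}\}$, then $D(\kappa^kR_0)>\nu$ for at most $M$ integers $k\ge0$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ and $\ell\ge1$ such that
\[
\theta\int_{\mathbb R^N}e^{-|y|}dy+\int_{|y|\ge\ell}e^{-|y|}dy\le\frac\nu4 .
\]
Put $w=\min\{\rho,1-\theta\}$ and $R_k=\kappa^kR_0$. Let $c_k$ be the infimum of $w$ over the cylinder $\mathcal Q_k=B_{R_k}\times(t_0-R_k^2,t_0]$. The sequence $c_k$ is nondecreasing and lies in $[0,1]$.

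Let $j$ be an integer with $\kappa^{-j}\ge\ell$. Take $k\ge j$, $R=R_k$, $t\in I_R$ and $(x',t')\in\mathcal Q_{k+2}$. Then $\kappa^2R^2/2\le t'-t\le R^2$. By (P3), the function $K=K_{(t'-t)/\delta}(x',\cdot)$ satisfies
\[
K\ge\gamma R^{-N}\ \text{ on }B_{\ell R},\qquad\int_{\Omega\setminus B_{R_{k-j}}}K\le\frac{2\kappa^j}R\iO K(y)|x'-y|\,dy\le C\kappa^j,
\]
where $\gamma>0$ depends on $\kappa$ and $\ell$, but not on $j$. We have $w(t)-c_{k-j}\ge0$ on $B_{R_{k-j}}\supset B_{\ell R}$, and $w(t)-c_{k-j}\ge-1$ elsewhere. Since $\iO K=1$, inequality \eqref{super} gives
\[
w(x',t')-c_{k-j}\ge\gamma R^{-N}\int_{B_{\ell R}}|w(t)-c_{k-j}|-C\kappa^j-C_\theta R^2 .
\]
Take the infimum over $(x',t')$, integrate over $I_R$, and use $|\rho-w|\le\theta$. The result is
\[
D(R_k)\le\frac\nu4+\frac1\gamma\big(c_{k+2}-c_{k-j}+C\kappa^j+C_\theta R_*^2\big).
\]
Fix $j$ and $R_*$ so that $C\kappa^j+C_\theta R_*^2\le\gamma\nu/4$. Then $D(R_k)>\nu$ implies $c_{k+2}-c_{k-j}>\gamma\nu/2$. As $\sum_{k\ge j}(c_{k+2}-c_{k-j})\le j+2$, we can take $M=j+2(j+2)/(\gamma\nu)$.
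\end{proof}

\begin{lemma}\label{morrey}
For all $\alpha>0$ and $\rho_*\in(0,1)$ there are $R_*\in(0,1]$ and $C$ with the following property. Let $R_0\le\min\{R_*,\sqrt{t_0}\}$, and suppose that $\rho\ge\rho_*$ in $Q_{t_0-R_0^2,t_0}$. Put $E(R)=1+\iO\mu^2(t_0-R^2)\,\omega_R$. Then
\begin{equation}\label{mor}
(\lambda R_0)^{-N}\int_{B_{\lambda R_0}}\mu^2(t_0)\le C\lambda^{-\alpha}E(R_0)\qquad\text{for }0<\lambda\le1 .
\end{equation}
\end{lemma}

\begin{proof}
If $R_0^2=t_0$, then $\mu(t)\to\mu_0$ in $H$ by \eqref{init} and the lower bound for $\rho$, and we read $\mu(0)=\mu_0$. Let $R\le R_0$. In the following two estimates, the constants may depend on $\rho_*$, \emph{but not on $\kappa$}.

\step{First a priori estimate.}
Test \eqref{ent} by $\omega_R$. Since $|\nabla\omega_R|=\omega_R/R$ and $a\ge2\rho_*$,
\[
\frac d{dt}\iO a\mu^2\omega_R+\iO|\nabla\mu|^2\omega_R\le CR^{-2}\iO a\mu^2\omega_R+C .
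\]
By Gronwall's lemma on $(t_0-R^2,t_0)$, the squared norm of $\mu\,\omega_R^{1/2}$ in $L^\infty(H)\cap L^2(V)$ on this interval is at most $CE(R)$. With (P2) we get
\begin{equation}\label{wen}
\sup_{t_0-R^2\le t\le t_0}\iO\mu^2(t)\,\omega_R+\|\mu^2\omega_R\|_{L^{(N+2)/N}(Q_{t_0-R^2,t_0})}\le CE(R).
\end{equation}

\step{Second a priori estimate.}
Let $c$ attain the minimum in $D(R)$. We may assume $c\ge\rho_*$. Put $\hat a=\ve+2c$ and
\[
\varphi(t)=P_s\,\omega_{\kappa R},\qquad s=(t_0-t)/\hat a,\qquad t\in\overline{I_R}.
\]
Then $\varphi\ge0$, $\hat a\varphi_t+\Delta\varphi=0$, $\partial_{\mathbf n}\varphi=0$, and $\kappa^2R^2/C\le s\le CR^2$. By (P3),
\[
\big(K_s(x,y)+s|\partial_sK_s(x,y)|\big)\,e^{2|x-y|/R}\le Cs^{-N/2}.
\]
Also $\iO\omega_{\kappa R}(y)\,e^{2|y-x_0|/R}dy\le C$, because $\kappa\le\frac14$. Hence $\varphi+s|\varphi_t|\le Cs^{-N/2}e^{-2|x-x_0|/R}$, and so
\[
\varphi(t_0-R^2)\le C\omega_R,\qquad\varphi\le C\kappa^{-N}\omega_R,\qquad|\varphi_t|\le C\kappa^{-N-2}R^{-2}\,\omega_R\,e^{-|x-x_0|/R}.
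\]
At the other end of $I_R$ we have $s=\kappa^2R^2/\hat a$, and Jensen's inequality gives
\[
\varphi(x,t_0-\kappa^2R^2)\ge\omega_{\kappa R}(x)\exp\Big(-\iO K_s(x,y)\frac{|x-y|}{\kappa R}\,dy\Big)\ge C^{-1}\omega_{\kappa R}(x).
\]
Testing \eqref{ent} by $\varphi$, we find
\[
\frac d{dt}\iO a\mu^2\varphi\le2\iO(\rho-c)\mu^2\varphi_t+2\iO u\mu\varphi .
\]
We integrate over $I_R$. By \eqref{wen}, the last term contributes at most $C\kappa^{-N}R^2E(R)$. The function $g=|\rho-c|\,e^{-|x-x_0|/R}$ is at most $1$, so $\int_{I_R}\iO g^{(N+2)/2}\le R^{N+2}D(R)$. By H\"older's inequality and \eqref{wen}, the other term contributes at most
\[
C\kappa^{-N-2}R^{-2}\,E(R)\,\|g\|_{L^{(N+2)/2}(\Omega\times I_R)}\le C\kappa^{-N-2}D(R)^{2/(N+2)}E(R).
\]
Therefore, with $C_0\ge1$ independent of $\kappa$,
\begin{equation}\label{iter}
E(\kappa R)\le C_0\Big(1+\kappa^{-N-2}\big(D(R)^{2/(N+2)}+R^2\big)\Big)E(R).
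\end{equation}

\step{Iteration.}
Choose $\kappa$ with $3C_0\le\kappa^{-\alpha}$, and then $\nu$ with $\nu^{2/(N+2)}=\kappa^{N+2}$. Take $R_*$ and $M$ from Lemma \ref{count}, and decrease $R_*$ so that $R_*^2\le\kappa^{N+2}$. For $R=\kappa^kR_0$, the factor in \eqref{iter} is always bounded, and it is at most $\kappa^{-\alpha}$ except for at most $M$ values of $k$. Thus $E(\kappa^kR_0)\le C\kappa^{-\alpha k}E(R_0)$ for all $k$. If $\kappa^{k+1}<\lambda\le\kappa^k$, then the left-hand side of \eqref{mor} is at most $e\kappa^{-N}\iO\mu^2(t_0)\,\omega_{\kappa^kR_0}$, and \eqref{wen} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{state}]
We begin with (ii).

\step{Step 1: A priori estimates.}
Lemma \ref{basic} gives \eqref{K}. We prove \eqref{Kt} for solutions on $(0,T']$, uniformly in $T'$. Let $\alpha>0$ and $t_0\ge\tau$. Apply Lemma \ref{morrey} with $\rho_*=\min\{\sigma_*,\tau/2\}$ and $R_0=\min\{R_*,\sqrt{\tau/2}\}$. Then $E(R_0)\le C$ by \eqref{K} and \eqref{low}.

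We use Hedberg's argument \cite{He}. Since $\Omega$ has the cone property, we may assume $R_*$ so small that, for $R\le R_*$ (see \cite[Lemma 4.15]{AF}),
\[
\mu(x_0,t_0)\le CR^{-N}\int_{B_R}\mu(t_0)+C\int_{B_R}\frac{|\nabla\mu(y,t_0)|}{|y-x_0|^{N-1}}\,dy .
\]
Summation over dyadic annuli bounds the last integral by $CR\,\cM(x_0)$, where $\cM$ is the Hardy--Littlewood maximal function of $|\nabla\mu(t_0)|1_\Omega$. With $R=\lambda R_0$, \eqref{mor} gives $\mu(x_0,t_0)\le C\lambda^{-\alpha/2}+C\lambda\cM(x_0)$. The choice $\lambda=(1+\cM(x_0))^{-2/(2+\alpha)}$ and the maximal theorem yield
\begin{equation}\label{high}
\iO\mu(t_0)^{2+4/\alpha}\le C\iO(1+\cM)^2\le C\big(1+\|\nabla\mu(t_0)\|_H^2\big).
\end{equation}
Hence $\mu$ is bounded in $L^m(Q_{\tau,T'})$ for every $m<\infty$ and every $\tau>0$.

Next, let $m\ge2$, $\zeta=t-\tau$, and $G(\sigma)=\int_{\sigma_0}^\sigma|f_1'|^{m-2}f_1'$, where $f_1'(\sigma_0)=0$. By monotonicity, $0\le G\le|f_1'|^{m-1}$. Test \eqref{rho} by $\zeta^mG'(\rho)$ on $(\tau,T')$. The Laplacian gives a nonnegative term, and an integration by parts in time leaves
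\[
\int_{Q_{\tau,T'}}|\zeta f_1'(\rho)|^m\le\int_{Q_{\tau,T'}}\big(\zeta|\mu-f_2'(\rho)|+\delta m\big)\,|\zeta f_1'(\rho)|^{m-1}.
\]
As $\tau$ is arbitrary, $f'(\rho)$ is bounded in every $L^m(Q_{\tau,T'})$. Now consider
\begin{equation}\label{cut}
(\delta\partial_t-\Delta)(\zeta\rho)=\zeta(\mu-f'(\rho))+\delta\rho,\qquad(a\partial_t-\Delta)(\zeta\mu)=\zeta u-\mu\,\zeta\rho_t+a\mu .
\end{equation}
By (P1), the first equation bounds $\zeta\rho$ in $X^0_{2r}(\tau,T')$ for every $\tau$. In particular, $a$ has a uniform modulus of continuity on each $Q_{\tau,T'}$. The second equation then bounds $\zeta\mu$ in $X_r^0(\tau,T')$. Replacing $\tau$ by a smaller number, we obtain the first part of \eqref{Kt} and a bound $\mu\le\mu^*$ on $Q_{\tau/2,T'}$. Choose $\sigma^*\in(0,1)$ with $f'\ge\mu^*+\delta$ on $[1-\sigma^*,1)$. Comparison as in Lemma \ref{basic} gives $\rho(t)\le1-\min\{\sigma^*,t-\tau/2\}$ for $t\ge\tau/2$. Together with \eqref{low}, this proves (ii).

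\step{Step 2: Smooth data.}
Let $\rho_0,\mu_0\in W^{2,r}(\Omega)$ satisfy the Neumann condition, with $0<\rho_0<1$ on $\overline\Omega$ and $\mu_0\ge0$. We obtain local solutions from (I) by a standard device (cf.\ \cite{Ha}). Suppose that a solution in $\cO(0,t^*)$ is given, with $0\le t^*<T$. Extend it to an element of $\cO(0,T_1)$, for some $T_1>t^*$, by even reflection at $t^*$. If $t^*=0$, use the constant pair $(\rho_0,\mu_0)$ instead. Let $g$ be the image of this element under $\cG$. The function equal to $(u,0)$ for $t<t^*+\ell$ and to $g$ afterwards tends to $g$ in $L^r$ as $\ell\searrow0$. By (I), there is a solution in $\cO(0,t^*+\ell)$ for small $\ell$. It has $\mu\ge0$ by \eqref{pos}.

These solutions are unique in $\cO$, so they define a solution on a maximal interval with endpoint $t^*\le T$. By Step 1 it belongs to $\cO(0,t^*)$, and therefore $t^*=T$.

\step{Step 3: Passage to the limit.}
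For data as in (A2), let $\rho_{0,n}$ be obtained by truncating $\rho_0$ at the levels $1/n$ and $1-1/n$ and then applying $P_{1/n}$. Let $\mu_{0,n}=P_{1/n}\mu_0$. These data are covered by Step 2 and converge to $\rho_0,\mu_0$ in $H$. For large $n$, neither the truncation nor $P_{1/n}$ increases $\iO|\nabla\rho_0|^2$ or $\iO f_1(\rho_0)$; for the latter we use convexity and Jensen's inequality. By lower semicontinuity, $F(\rho_{0,n})\to F(\rho_0)$.

The corresponding solutions satisfy \eqref{K}, \eqref{Kt} and \eqref{mod} uniformly in $n$. A subsequence converges weakly in $X_r(\tau,T)^2$, and uniformly with its gradients on $\overline{Q_{\tau,T}}$, for every $\tau$. The limit $(\rho,\mu)$ lies in each $\cO(\tau,T)$, solves the equations, has $\mu\ge0$, and satisfies \eqref{mod}.

It remains to deduce \eqref{init} from \eqref{mod}. Let $v$ be a weak limit in $H$ of $(\sqrt a\mu)(t_k)$ with $t_k\searrow0$. The last two bounds in \eqref{mod} give $a_0^{3/2}v=a_0^2\mu_0$, so $v=\sqrt{a_0}\mu_0$ on $\{a_0>0\}$. The first gives $\|v\|_H^2\le\limsup Y(t_k)\le Y(0)$. Hence $v=\sqrt{a_0}\mu_0$ on all of $\Omega$, and the convergence is strong. So $Y(t)\to Y(0)$. The second bound and lower semicontinuity now give $F(\rho(t))\to F(\rho_0)$. This proves (i).

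\step{Step 4: Uniqueness.}
Let the data be as in (iii), and consider any solution. By \eqref{low}, $\rho\ge\rho_*>0$ on $Q$. In Lemma \ref{morrey} we can now take $R_0=\min\{R_*,\sqrt{t_0}\}$ for every $t_0\in(0,T]$. Then $E(R_0)\le C$, either by \eqref{K} or because $\mu_0$ is bounded. So \eqref{high} holds on $(0,T]$, and $\mu\in L^m(Q)$ for all $m<\infty$.

Since $f'(\rho)\ge-C$, we have $\rho\le P_{t/\delta}\rho_0+y$, where $y\in X_r^0(0,T)$ solves $\delta y_t-\Delta y=\mu+C$. This upper bound is continuous on $\overline Q$ and less than $1$ at $t=0$. With \eqref{Kt}, it follows that $\rho$ takes its values in a compact subset of $(0,1)$. Hence $\rho-P_{t/\delta}\rho_0\in X_r^0(0,T)$ and $\rho\in C(\overline Q)$. The bounds that (P1) gives for $\zeta\rho$ in $X_{2r}$ and for $\zeta\mu$ in $X_r$, by \eqref{cut}, are now independent of $\tau$. Thus $t\mu_t\in L^r(Q)$.

The difference $(\xi,\eta)$ of two solutions satisfies \eqref{diff} with $c\in L^\infty(Q)$, and it tends to zero in $H\times H$ as $t\searrow0$. The second equation in \eqref{diff} and Hardy's inequality give, for $0<s\le T$,
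\[
\tfrac12\|\xi/t\|_{L^2(Q_{0,s})}\le\|\xi_t\|_{L^2(Q_{0,s})}\le C\|\eta\|_{L^2(Q_{0,s})}.
\]
Put $\Psi(s)=\sup_{t\le s}\|\eta(t)\|_H^2+\int_0^s\|\nabla\eta\|_H^2$, and test the first equation by $\eta$. Since $\frac1r+\frac12+\frac N{2(N+2)}<1$, H\"older's inequality and (P2) give
\[
\Psi(s)\le C\int_{Q_{0,s}}\big(|t\mu_{2,t}|\,|\xi/t|+\mu_2|\xi_t|\big)|\eta|\le C\|\eta\|_{L^2(Q_{0,s})}\Psi(s)^{1/2}.
\]
So $\Psi(s)\le C\int_0^s\Psi$, and $\eta=\xi=0$.
\end{proof}

\begin{theorem}\label{exist}
Let $N\ge1$, $\ve\ge0$, $\delta>0$, and assume {\rm(A1), (A2)}. Then $J$ attains its minimum on the set of admissible triples.
\end{theorem}

\begin{proof}
The set is not empty. By Theorem \ref{state}(ii), a minimizing sequence has a subsequence such that $u_n\to\bar u\in U_{ad}$ weakly star in $L^\infty(Q)$, $\mu_n\to\bar\mu$ weakly in $L^2(Q)$, and $(\rho_n,\mu_n)\to(\bar\rho,\bar\mu)$ as in Step 3. That step shows that the limit is admissible. Since $\rho_n(T)\to\bar\rho(T)$ uniformly, weak lower semicontinuity of the norms shows that it is optimal.
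\end{proof}

\section{Necessary optimality conditions}

We assume only (A1) and (A2), fix an admissible triple $(\bar u,\bar\rho,\bar\mu)$, and write $\bar a=\ve+2\bar\rho$. The state may be singular at $t=0$. For this reason we vary the control only after a time $\tau\in(0,T)$. Nothing is lost, because the constraints act pointwise.

\subsection{The linearized system and differentiability}

For $h\in L^r(Q_{\tau,T})$, Lemma \ref{lin} gives a unique solution $(\xi,\eta)\in X_r^0(\tau,T)^2$ of
\begin{align}
&\bar a\eta_t-\Delta\eta+2\bar\mu_t\xi+\bar\mu\xi_t+\bar\rho_t\eta=h,\label{l1}\\
&\delta\xi_t-\Delta\xi+f''(\bar\rho)\xi=\eta .\label{l2}
\end{align}

\begin{proposition}\label{deriv}
There is a $C^1$ map $S_\tau$ from a neighborhood of zero in $L^r(Q_{\tau,T})$ into $X_r^0(\tau,T)^2$, with $S_\tau(0)=0$ and $DS_\tau(0)h=(\xi,\eta)$, that has the following property. If $h$ and $S_\tau(h)$ are extended by zero for $t<\tau$, and $\bar u+h\in U_{ad}$, then $(\bar\rho,\bar\mu)+S_\tau(h)$ is a solution for the control $\bar u+h$.
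\end{proposition}

\begin{proof}
Using the local inverse from (I) on $(\tau,T)$, put $S_\tau(h)=\cG^{-1}(\bar u+h,0)-(\bar\rho,\bar\mu)$. The formula for the derivative follows from \eqref{DG}. Extension by zero preserves $X_r$ regularity and leaves \eqref{init} unchanged. The sign of $\mu$ follows from \eqref{pos}.
\end{proof}

\subsection{The adjoint system}

As in \cite{CGPS2}, the adjoint system is
\begin{align}
&-\bar aq_t-\bar\rho_tq-\Delta q=p+\beta_1(\bar\mu-\mu_T),&&\partial_{\mathbf n}q=0,\quad q(T)=0,\label{q}\\
&-\delta p_t-\Delta p+f''(\bar\rho)p=\bar\mu q_t-\bar\mu_tq,&&\partial_{\mathbf n}p=0,\quad\delta p(T)=\bar\rho(T)-\rho_T,\label{p}
\end{align}
where \eqref{p} is understood in the variational sense.

\begin{proposition}\label{adj}
System \eqref{q}, \eqref{p} has exactly one solution such that, for every $\tau\in(0,T)$,
\[
q\in X_2(\tau,T),\qquad p\in H^1(\tau,T;V^*)\cap L^2(\tau,T;V).
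\]
For $0<\tau<T'<T$ we have $p\in X_2(\tau,T')$, and $p,q\in X_r(\tau,T')$ if $\beta_1=0$.
\end{proposition}

\begin{proof}
Put $p^0(t)=\delta^{-1}P_{(T-t)/\delta}(\bar\rho(T)-\rho_T)$. If $q\in X_2(\tau,T)$, then the right-hand side of \eqref{p} lies in $L^2(Q_{\tau,T})$ by (P2). So every solution has $p-p^0\in X_2(\tau,T)$. After reversing time, the system for $(w_1,w_2)=(q,p-p^0)$ is of the type in Lemma \ref{lin} with $m=2$. This gives existence and uniqueness on each $(\tau,T)$, and $p\in X_2(\tau,T')$.

Let $\beta_1=0$, and suppose that $p,q\in X_m(\tau,T')$ for some $m\in[2,r)$ and all $\tau,T'$. With $\zeta=T'-t$, the pair $(\zeta q,\zeta p)$ vanishes at $T'$ and solves the same equations with the additional sources $\bar aq$ and $\delta p+\bar\mu q$. These lie in $L^k$ for $\frac1k=\max\{\frac1r,\frac1m-\frac1{N+2}\}$. Lemma \ref{lin} raises the exponent from $m$ to $k$, and $r$ is reached in finitely many steps.
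\end{proof}

The next result is a unique continuation property in which only $q$ is observed. The two equations have different diffusion coefficients, they are coupled through $q_t$, and $\bar\mu_t$ is not known to be bounded.

\begin{proposition}\label{ucp}
Let $\beta_1=0$. If $q$ vanishes on a nonempty open subset of $Q$, then $\bar\rho(T)=\rho_T$.
\end{proposition}

\begin{proof}
Let $q=0$ on $B\times I$, where $B\subset\Omega$ is a ball and $I$ is an open interval with $\overline I\subset(\tau,T)$ for some $\tau>0$. By \eqref{q}, $p=0$ there as well. We work on $Q_{\tau,T}$.

\step{Step 1: Removal of $\bar\mu_t$.}
The function $\bar\mu-f'(\bar\rho)$ is H\"older continuous on $\overline{Q_{\tau/2,T}}$. By Schauder theory \cite[Thm.~IV.5.3]{LSU} and a cutoff in time, $\bar\rho_t$, $\nabla\bar\rho$ and $D^2\bar\rho$ are continuous on $\overline{Q_{\tau,T}}$. So are $\bar\mu$ and $\nabla\bar\mu$. Put
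\[
L_1=\bar a\partial_t+\Delta,\qquad L_2=\delta\partial_t+\Delta,\qquad b=\frac{\bar\mu}{\bar a+\delta},\qquad z=p-bq .
\]
Then $z\in X_r(\tau,T')$ for $T'<T$. By \eqref{mu}, $L_2\bar\mu=(\bar a+\delta)\bar\mu_t+\bar\mu\bar\rho_t-\bar u$. Hence $L_2b-\bar\mu_t$ is bounded. From \eqref{q} and \eqref{p},
\begin{align*}
L_1q&=-z-(\bar\rho_t+b)q,\\
L_2z&=f''(\bar\rho)(z+bq)-\bar\mu q_t+(\bar\mu_t-L_2b)q-2\nabla b\cdot\nabla q-bL_2q .
\end{align*}
Using the first equation to eliminate $q_t$ from the second, we get
\begin{equation}\label{ineq}
|L_1q|^2\le C_1(q^2+z^2),\qquad|L_2z|^2\le C_1\big(z^2+q^2+|\nabla q|^2+|\Delta q|^2\big).
\end{equation}

\step{Step 2: An absorption argument.}
Let $\|\cdot\|$ be a weighted $L^2$ norm on a cylinder, let $\chi$ be a smooth cutoff equal to $1$ on an open set $O$, and put $y_1=\chi q$, $y_2=\chi z$. Suppose that, for some $\vartheta>0$ and $\Lambda\ge1$,
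\begin{equation}\label{carl}
\|y_i\|^2\le\vartheta A_i,\qquad\|y_i\|^2+\|\nabla y_i\|^2+\|\Delta y_i\|^2\le\Lambda A_i,\qquad A_i:=\|L_iy_i\|^2,\quad i=1,2.
\end{equation}
Let $\mathcal R$ be the part of $A_1+A_2$ that comes from the complement of $O$. By \eqref{ineq},
\[
A_1\le C_1\vartheta(A_1+A_2)+\mathcal R,\qquad A_2\le C_1(\vartheta A_2+\Lambda A_1)+\mathcal R .
\]
If $\vartheta\Lambda$ is small, depending only on $C_1$, these give first $A_1\le2C_1\vartheta A_2+2\mathcal R$ and then $A_2\le C\Lambda\mathcal R$. Therefore
\begin{equation}\label{abs}
\|y_1\|^2+\|y_2\|^2\le\vartheta(A_1+A_2)\le C\mathcal R .
\end{equation}

\step{Step 3: Continuation in space.}
Suppose that $q=z=0$ on $\{|x-x_1|<R\}\times I$ and that $\{|x-x_1|\le3R\}\subset\Omega$. For $[t_0-\ell,t_0+\ell]\subset I$, put
\[
\psi=9R^2-|x-x_1|^2-9R^2\ell^{-2}(t-t_0)^2,\qquad\mathcal D=\{R/2<|x-x_1|<3R,\ |t-t_0|<\ell\}.
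\]
We have $\nabla\psi\ne0$ on $\overline{\mathcal D}$, and the coefficients of $L_1,L_2$ are of class $C^1$. In this situation the classical local Carleman estimate \cite[Thm.~3.1]{Ya}, with time reversed, states the following. For $\phi=e^{\lambda\psi}$ with a sufficiently large fixed $\lambda$, all large $s$, and all $y$ of compact support in $\mathcal D$ with $y,y_t,\nabla y,D^2y\in L^2$,
\[
\int_{\mathcal D}\big(s^{-1}|\Delta y|^2+s|\nabla y|^2+s^3y^2\big)e^{2s\phi}\le C\int_{\mathcal D}|L_iy|^2e^{2s\phi}.
\]
Choose $\chi=0$ on $\{\psi\le R^2\}$ and $\chi=1$ on $O=\{\psi>2R^2\}$. Then $y_1,y_2$ have compact support in $\mathcal D$, and \eqref{carl} holds with $\vartheta=Cs^{-3}$ and $\Lambda=Cs$. Moreover, $\mathcal R\le C\exp(2se^{2\lambda R^2})$. Letting $s\to\infty$ in \eqref{abs}, we get $q=z=0$ on $O$. As $t_0\in I$ is arbitrary, $q=z=0$ on $\{|x-x_1|<2R\}\times I$. Since $\Omega$ is connected, a chain of balls gives $q=z=0$ on $\Omega\times I$.

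\step{Step 4: Continuation in time.}
We adapt the backward uniqueness argument of Lions and Malgrange \cite{LM}. Suppose that $q(t_1)=z(t_1)=0$, where $\tau<t_1<t_1+\ell<T$. Put $\sigma=t_1+\ell-t$, and use the weight $e^{s\sigma^2}$, $s\ge1$, on $Q_{t_1,t_1+\ell}$. Let $y\in X_2(t_1,t_1+\ell)$ vanish at both end times, let $v=e^{s\sigma^2/2}y$, and let $d$ be $\bar a$ or $\delta$. Then
\[
e^{s\sigma^2/2}(d\,y_t+\Delta y)=d\,v_t+(\Delta v+sd\sigma v).
\]
Square this identity, divide by $d$, and integrate. Since $\iint v_t\Delta v=0$ and $2\iint d\sigma vv_t=\iint(d-\sigma d_t)v^2$, we obtain for small $\ell$
\[
s\iint v^2+\iint|\Delta v+sd\sigma v|^2\le C\|d\,y_t+\Delta y\|^2,
\]
with $C$ independent of $s$ and $\ell$. Also $\|\nabla y\|^2\le\|y\|\,\|\Delta y\|$.

Choose $\chi=\chi(t)$ equal to $1$ on $O=\{\sigma>\ell/2\}$ and to $0$ at $\sigma=0$. Then \eqref{carl} holds with $\vartheta=C/s$ and $\Lambda=C(1+s\ell^2)$. Fix $\ell$ so small that $\vartheta\Lambda$ is small enough for all large $s$. Since $\mathcal R\le Ce^{s\ell^2/4}$, letting $s\to\infty$ in \eqref{abs} gives $q=z=0$ for $t_1\le t<t_1+\ell/2$.

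By continuity, $q$ and $z$ therefore vanish at all times between $I$ and $T$, and so does $p$. As $p\in C([\tau,T];H)$, we conclude that $\bar\rho(T)-\rho_T=\delta p(T)=0$.
\end{proof}

\subsection{The optimality system}

Call an admissible triple \emph{locally optimal} if it minimizes $J$ among the admissible triples whose difference from it is sufficiently small in $L^\infty(Q)^3$. The minimizers of Theorem \ref{exist} have this property. Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge1$, $\ve\ge0$, $\delta>0$, and assume {\rm(A1), (A2)}. Let $(\bar u,\bar\rho,\bar\mu)$ be locally optimal for {\rm(CP)}. Then the adjoint system \eqref{q}, \eqref{p} has a unique solution $(p,q)$ in the class of Proposition \ref{adj}, and the following statements hold.

{\rm(i)} For every $v\in U_{ad}$,
\begin{equation}\label{vi}
(\beta_2\bar u+q)(v-\bar u)\ge0\qquad\text{a.e. in }Q .
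\end{equation}

{\rm(ii)} If $\beta_1=0$ and $\bar\rho(T)\ne\rho_T$, then $q$ is continuous in $Q$, and the relatively closed set $Z=\{(x,t)\in Q:q(x,t)=0\}$ is nowhere dense. If also $\beta_2=0$, then $\bar u(x,t)\in\{0,U(x,t)\}$ almost everywhere on the open dense set $Q\setminus Z$.
\end{theorem}

\begin{proof}
Fix $\tau\in(0,T)$ and $v\in U_{ad}$, and put $h=(v-\bar u)1_{\{t>\tau\}}$. For small $\lambda>0$, Proposition \ref{deriv} gives an admissible triple with control $\bar u+\lambda h$ that is uniformly close to the given one. Differentiating $J$ at $\lambda=0$, we get
\begin{equation}\label{dJ}
\iO(\bar\rho(T)-\rho_T)\xi(T)+\int_{Q_{\tau,T}}\big(\beta_1(\bar\mu-\mu_T)\eta+\beta_2\bar uh\big)\ge0 .
\end{equation}
Test \eqref{l1} by $q$ and \eqref{l2} by $p$, and integrate by parts. Using $\bar a_t=2\bar\rho_t$, \eqref{q} and \eqref{p}, we find
\begin{align*}
\int_{Q_{\tau,T}}qh&=\int_{Q_{\tau,T}}\Big(\eta\big(p+\beta_1(\bar\mu-\mu_T)\big)+\xi(\bar\mu_tq-\bar\mu q_t)\Big),\\
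0&=\iO(\bar\rho(T)-\rho_T)\xi(T)+\int_{Q_{\tau,T}}\big(\xi(\bar\mu q_t-\bar\mu_tq)-\eta p\big).
\end{align*}
Adding these identities turns \eqref{dJ} into $\int_{Q_{\tau,T}}(\beta_2\bar u+q)(v-\bar u)\ge0$. We may replace $v$ by $\bar u$ outside any measurable set, and $\tau$ is arbitrary. This proves (i). Statement (ii) follows from (i) and Propositions \ref{adj} and \ref{ucp}.
\end{proof}

\noindent
{\bf Remarks.} 2. For $\beta_2>0$, \eqref{vi} means that $\bar u=\min\{U,\max\{0,-q/\beta_2\}\}$. For $\beta_2=0$, it means that $\bar u=0$ on $\{q>0\}$ and $\bar u=U$ on $\{q<0\}$. Under the hypotheses of \cite{CGPS2}, our $(p,q)$ is the adjoint state constructed there, by uniqueness. Integration of \eqref{vi} over $Q$ then gives the variational inequality of \cite[Thm.~3.7]{CGPS2}.

\medskip\noindent
3. The condition $\bar\rho(T)\ne\rho_T$ in (ii) is necessary. If $\beta_1=\beta_2=0$, every admissible triple is optimal for the target $\rho_T=\bar\rho(T)$, and then $p=q=0$.

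\medskip\noindent
4. Let $\beta_1>0$. Since $q_t=\Delta q=0$ almost everywhere on $Z=\{q=0\}$, equation \eqref{q} gives $\mu_T=\bar\mu+p/\beta_1$ there. So $Z$ is a null set whenever $\mu_T$ agrees with no function in $L^2_{\rm loc}(0,T;V)$ on a set of positive measure.

\medskip\noindent
5. For $\beta_1=0$, we do not know whether $Z$ must be a null set when the target is missed. This would follow from a version of Proposition \ref{ucp} for sets of positive measure. The results of that kind that we know for parabolic systems, such as \cite{EMZ,CL}, rely on analyticity properties that are not available for \eqref{q}, \eqref{p}.

\begin{thebibliography}{99}\small

\bibitem{AF} {\sc R.~A. Adams and J.~J.~F. Fournier}, {\em Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{CDF} {\sc J.~A. Ca\~nizo, L. Desvillettes, and K. Fellner}, {\em Improved duality estimates and applications to reaction-diffusion equations}, Comm. Partial Differential Equations {\bf 39} (2014), pp.~1185--1204.

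\bibitem{CN} {\sc J. Cheeger and A. Naber}, {\em Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. {\bf 66} (2013), pp.~965--990.

\bibitem{CL} {\sc X. Chen and K. Le Balc'h}, {\em Observability from measurable sets for strongly coupled parabolic systems}, arXiv:2610.31876.

\bibitem{CGPS1} {\sc P. Colli, G. Gilardi, P. Podio-Guidugli, and J. Sprekels}, {\em Well-posedness and long-time behavior for a nonstandard viscous Cahn--Hilliard system}, SIAM J. Appl. Math. {\bf 71} (2011), pp.~1849--1870.

\bibitem{CGPS2} {\sc P. Colli, G. Gilardi, P. Podio-Guidugli, and J. Sprekels}, {\em Distributed optimal control of a nonstandard system of phase field equations}, Contin. Mech. Thermodyn. {\bf 24} (2012), pp.~437--459; arXiv:1106.3668.

\bibitem{CGPS3} {\sc P. Colli, G. Gilardi, P. Podio-Guidugli, and J. Sprekels}, {\em An asymptotic analysis for a nonstandard Cahn--Hilliard system with viscosity}, Discrete Contin. Dyn. Syst. Ser. S {\bf 6} (2013), pp.~353--368.

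\bibitem{CGS1} {\sc P. Colli, G. Gilardi, and J. Sprekels}, {\em Analysis and optimal boundary control of a nonstandard system of phase field equations}, Milan J. Math. {\bf 80} (2012), pp.~119--149.

\bibitem{CGS2} {\sc P. Colli, G. Gilardi, and J. Sprekels}, {\em Distributed optimal control of a nonstandard nonlocal phase field system}, AIMS Math. {\bf 1} (2016), pp.~225--260.

\bibitem{CGS3} {\sc P. Colli, G. Gilardi, and J. Sprekels}, {\em Distributed optimal control of a nonstandard nonlocal phase field system with double obstacle potential}, arXiv:1607.01991.

\bibitem{CS} {\sc P. Colli and J. Sprekels}, {\em Optimal boundary control of a nonstandard Cahn--Hilliard system with dynamic boundary condition and double obstacle inclusions}, arXiv:1702.01907.

\bibitem{DHP} {\sc R. Denk, M. Hieber, and J. Pr\"uss}, {\em Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data}, Math. Z. {\bf 257} (2007), pp.~193--224.

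\bibitem{EMZ} {\sc L. Escauriaza, S. Montaner, and C. Zhang}, {\em Observations from measurable sets and applications}, arXiv:1406.2435.

\bibitem{GSC} {\sc P. Gyrya and L. Saloff-Coste}, {\em Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque {\bf 336} (2011).

\bibitem{Ha} {\sc R.~S. Hamilton}, {\em Harmonic Maps of Manifolds with Boundary}, Lecture Notes in Math. {\bf 471}, Springer, 1975.

\bibitem{He} {\sc L.~I. Hedberg}, {\em On certain convolution inequalities}, Proc. Amer. Math. Soc. {\bf 36} (1972), pp.~505--510.

\bibitem{LSU} {\sc O.~A. Lady\v zenskaja, V.~A. Solonnikov, and N.~N. Ural'ceva}, {\em Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LM} {\sc J.-L. Lions and B. Malgrange}, {\em Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques}, Math. Scand. {\bf 8} (1960), pp.~277--286.

\bibitem{Ou} {\sc E.~M. Ouhabaz}, {\em Analysis of Heat Equations on Domains}, Princeton Univ. Press, 2005.

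\bibitem{PS} {\sc M. Pierre and D. Schmitt}, {\em Blowup in reaction-diffusion systems with dissipation of mass}, SIAM J. Math. Anal. {\bf 28} (1997), pp.~259--269.

\bibitem{PG} {\sc P. Podio-Guidugli}, {\em Models of phase segregation and diffusion of atomic species on a lattice}, Ric. Mat. {\bf 55} (2006), pp.~105--118.

\bibitem{Ya} {\sc M. Yamamoto}, {\em Carleman estimates for parabolic equations and applications}, Inverse Problems {\bf 25} (2009), 123013.

\end{thebibliography}
\end{document}
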